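\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\uR}{\underline{R}}
\newcommand{\oke}{\omega_{\mathrm{KE}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Improvement of regularity for pseudo Calabi flow]{A short proof of the improvement of regularity for pseudo Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Tian proved uniform smoothing estimates for the pseudo Calabi flow when the initial volume form is $C^0$ close to a smooth one, and deduced long time existence and convergence when it is close to that of a cscK metric. They also treated bounded volume forms in classes near a K\"ahler--Einstein class. We give a short proof of all three results. The derivative estimates come from a single integral inequality, which covers both situations.
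\end{abstract}

\maketitle

\section{Introduction}

A basic problem of K\"ahler geometry, going back to Calabi, is to find a canonical metric in a given K\"ahler class. The first candidates are the metrics of constant scalar curvature (cscK). Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$. By a K\"ahler potential we mean a smooth function $\varphi$ with $\omega_\varphi=\omega_0+\ddb\varphi>0$. The cscK equation is $R(\omega_\varphi)=\uR$, where $\uR$ is the average scalar curvature of the class.

Calabi \cite{Calabi} suggested solving this equation by the fourth order flow $\partial_t\varphi=R(\omega_\varphi)-\uR$. Chen--Zheng \cite{CZ} introduced a nonlocal second order substitute, the pseudo Calabi flow $\Delta_\varphi\partial_t\varphi=\uR-R(\omega_\varphi)$. Up to a function of time, which does not affect the metrics, it is the system
\begin{equation}\label{PCF}
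\begin{gathered}
\partial_t\varphi=F+P,\qquad F=\log\frac{\omega_\varphi^n}{\omega_0^n},\\
\Delta_\varphi P=\uR-\tr_{\omega_\varphi}\Ric(\omega_0),\qquad \int_MP\,\omega_\varphi^n=0.
\end{gathered}
\end{equation}
Its local theory is as follows.

\begin{thm}[Chen--Zheng \cite{CZ}]\label{tCZ}
\leavevmode
\begin{enumerate}
\item Each K\"ahler potential $\varphi_0$ is the initial value of a unique smooth solution of \eqref{PCF} on a maximal interval $[0,T_{\max})$, with $T_{\max}>0$.
\item Let $\omega_0$ be cscK and $0<\alpha<1$. If $\|\varphi_0\|_{C^{2,\alpha}}$ is small enough, then $T_{\max}=\infty$ and the flow converges exponentially to a cscK metric.
\end{enumerate}
\end{thm}

Cheng--Tian \cite{CT} showed that control of the initial volume form is enough. The purpose of this paper is to give a short proof of their three main results. The first is the improvement of regularity.

\begin{prop}[{\cite[Proposition 1.1]{CT}}]\label{pReg}
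There are $\eps_0,T_0>0$, depending only on $(M,\omega_0)$, with the following property. Let $\varphi_0$ be a K\"ahler potential, or just a bounded $\omega_0$-psh function, with $e^{-\eps_0}\omega_0^n\le\omega_{\varphi_0}^n\le e^{\eps_0}\omega_0^n$. Then:
\begin{enumerate}
\item There is a solution of \eqref{PCF} with initial value $\varphi_0$, continuous on $M\times[0,T_0]$ and smooth for $t>0$. For smooth $\varphi_0$ it is the solution in Theorem \ref{tCZ}.
\item For each $\eps>0$, every derivative of this solution is bounded on $M\times[\eps,T_0]$ in terms of its order, $\eps$ and $\omega_0$.
\end{enumerate}
\end{prop}

Near a cscK metric this leads to a global result.

\begin{thm}[{\cite[Theorem 1.2]{CT}}]\label{tCscK}
If $\omega_0$ is cscK, there is $\eps_1>0$ such that the pseudo Calabi flow from any K\"ahler metric $\omega\in[\omega_0]$ with $|\omega^n/\omega_0^n-1|\le\eps_1$ exists for all time and converges exponentially to a cscK metric.
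\end{thm}

Near a K\"ahler--Einstein class, the volume form only needs to be bounded.

\begin{thm}[{\cite[Theorem 1.3]{CT}}]\label{tKE}
Suppose that $M$ has a K\"ahler--Einstein metric $\oke$ and that $\mathrm{Aut}^0(M)$ is trivial. For each $\Gamma>0$ there is a neighborhood $\mathcal U$ of $[\oke]$ in $H^{1,1}(M,\mathbb R)$ with the following property. The pseudo Calabi flow from any K\"ahler metric $\omega$ with $[\omega]\in\mathcal U$ and $\Gamma^{-1}\le\omega^n/\oke^n\le\Gamma$ exists for all time and converges exponentially to a cscK metric.
\end{thm}

The proof in \cite{CT} goes through separate $L^p$ estimates for $|\nabla\varphi|$, $\tr_{\omega_0}\omega_\varphi$, $\tr_{\omega_\varphi}\omega_0$, $|\nabla_\varphi P|$ and $|\nabla_\varphi F|$. The last two are carried out twice, once for each type of hypothesis. More recently, Chen--Cheng--Xu \cite{CCX} and Tian--Zheng \cite{TZ} proved long time existence for all smooth initial data, and convergence when the $K$-energy is proper modulo automorphisms. (For \cite{CCX} we rely on the account in \cite{TZ}.) These theorems go well beyond the ones above, but they require much more. Both papers establish a H\"older estimate for the linearized complex Monge--Amp\`ere equation, and \cite{TZ} combines it with the continuation criterion of \cite{CT}.

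We use no result from these three papers. Our proof rests on the following observations.
\begin{enumerate}
\item[(a)] If $F$ is small, concavity of $\log\det$ forces $P$ to be close to a fixed smooth function $h$. Near a K\"ahler--Einstein class, $P$ is close to a multiple of $\varphi$ modulo constants, as noted in \cite{CT}. So in both cases $P=h+\lambda\varphi+v$ with $\osc v$ small.
\item[(b)] Under this condition, the $L^p$ estimate for the single quantity
\[
e^{\kappa F^2}\big(|\nabla_\varphi F|^2+e^{-A\varphi}\tr_{\omega_\varphi}\omega_0\big)
\]
closes by itself. No prior derivative estimate is needed, and the nonlocal term is handled by a Caccioppoli inequality for $v$.
\item[(c)] In Theorem \ref{tKE} the flow returns to the set of allowed initial data, so a finite time estimate can be repeated forever. This removes the need for deformation theory of cscK metrics, for an implicit function theorem, and for a version of Theorem \ref{tCZ} that is uniform in the class.
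\end{enumerate}

Several ingredients are borrowed. From \cite{CT} we take the idea of exploiting the closeness of $P$ to a better function by integration by parts, the weight $e^{\kappa F^2}$, the Gronwall inequality for a modified $K$-energy, and the comparison with K\"ahler--Ricci flow. Adding a trace to a weighted gradient of $F$ goes back to the elliptic estimates of Chen--Cheng \cite{CC}. Liu \cite{Liu} also integrates the Chern--Lu inequality in the elliptic problem. As in \cite{CT}, we quote Theorem \ref{tCZ}, the elliptic estimate of Chen--He \cite{CH}, and the convergence of K\"ahler--Ricci flow.

The paper is organized as follows. Section 2 fixes notation and recalls known results. Section 3 contains the $C^0$ estimates, which need only Yau's theorem and the classical maximum principle. Section 4 proves the implications
\[
\|F\|_0\text{ bounded, }\osc v\text{ small}\ \Longrightarrow\ \|F\|_{W^{1,q}}\text{ bounded}\ \Longrightarrow\ \|\omega_\varphi\|_{C^k}\text{ bounded}
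\]
for positive times. Proposition \ref{pReg} and Theorem \ref{tCscK} are proved in Section 5, and Theorem \ref{tKE} in Section 6.

\section{Preliminaries and background}

We write
\[
\omega=\omega_\varphi,\qquad \tau=\tr_\omega\omega_0,\qquad \Delta=\tr_\omega\ddb,\qquad \Box=\partial_t-\Delta.
\]
Pointwise norms, inner products and covariant derivatives refer to $\omega$ unless a subscript says otherwise. The supremum norm $\|\cdot\|_0$ and the oscillation are taken over $M$ at a fixed time. The normalization of $P$ gives $\|P\|_0\le\osc P$. Along the flow,
\begin{equation}\label{basic}
\begin{gathered}
\Delta\varphi=n-\tau,\qquad \Box F=\Delta P=\uR-\tr_\omega\Ric(\omega_0),\\
\partial_t\omega=-\Ric(\omega)+\theta,\qquad\text{where }\theta=\Ric(\omega_0)+\ddb P.
\end{gathered}
\end{equation}
Since $x-1\ge\log x$, any two positive $(1,1)$-forms satisfy
\begin{equation}\label{concave}
\tr_{\omega'}\omega''-n\ge\log\frac{(\omega'')^n}{(\omega')^n}.
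\end{equation}
We also need the Bochner formula for a real function $f$ and the Chern--Lu inequality (see \cite[Proposition 7.1]{Rub}):
\begin{align}
\Delta|\partial f|^2&=|\nabla\nabla f|^2+|\nabla\bar\nabla f|^2+\langle\Ric(\omega),\sqrt{-1}\partial f\wedge\bar\partial f\rangle+2\re\langle\partial\Delta f,\partial f\rangle,\label{bochner}\\
\Delta\log\tau&\ge\tau^{-1}\langle\Ric(\omega),\omega_0\rangle-C\tau.\label{chernlu}
\end{align}
Here $C$ depends only on the curvature of $\omega_0$.

We use two standard results on the complex Monge--Amp\`ere equation.

\begin{thm}[Yau \cite{Yau}]\label{tYau}
If $f>0$ is smooth and $\int_Mf\omega_0^n=\int_M\omega_0^n$, there is a K\"ahler potential $\psi$, unique up to a constant, with $\omega_\psi^n=f\omega_0^n$. Its oscillation is bounded in terms of $\omega_0$ and $\sup f$.
\end{thm}

\begin{thm}[Chen--He {\cite[Theorems 1.2, 1.4 and Section 4]{CH}}]\label{tCH}
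Let $q>2n$. If a K\"ahler potential satisfies $\|\varphi\|_0+\|F\|_{W^{1,q}(\omega_0)}\le N$, then $\|\varphi\|_{C^{2,\alpha}}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $N$, $q$ and $\omega_0$.
\end{thm}

In these estimates $\omega_0$ enters only through its volume, its Sobolev and Poincar\'e constants, and bounds for finitely many derivatives of the metric and its inverse in a fixed atlas. Their constants, and hence those of Sections 3 and 4, are therefore uniform along a sequence of background metrics converging smoothly to a K\"ahler metric. This is used only in Section 6.

Finally we recall the energy functionals (see \cite{Chen,Tian}). Put
\[
I(\varphi)=\int_M\varphi\,(\omega_0^n-\omega^n)=\sum_{j=0}^{n-1}\int_M\sqrt{-1}\partial\varphi\wedge\bar\partial\varphi\wedge\omega_0^j\wedge\omega^{n-1-j}.
\]
For a closed real $(1,1)$-form $\chi$ whose trace has average $\underline\chi$, put
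\[
J_\chi(\varphi)=\int_0^1\!\!\int_M\varphi\,\big(n\chi\wedge\omega_{s\varphi}^{n-1}-\underline\chi\,\omega_{s\varphi}^n\big)\,ds.
\]
Along any path, $\frac d{dt}J_\chi=\int_M\dot\varphi\,(\tr_\omega\chi-\underline\chi)\,\omega^n$. The functional $J_{\omega_0}$ is Aubin's $I-J$, so $\frac1{n+1}I\le J_{\omega_0}\le I$. The $K$-energy is $K=\int_MF\omega^n-J_{\Ric(\omega_0)}$, and its first term is nonnegative by Jensen's inequality. Along the flow,
\begin{equation}\label{Kdot}
\frac{dK}{dt}=\int_M\dot\varphi\,\big(\uR-R(\omega)\big)\,\omega^n=-\int_M|\partial\dot\varphi|^2\omega^n.
\end{equation}

\section{$C^0$ estimates along the flow}

This section has two results. The first concerns a fixed time and controls $P$ by $F$. The second controls the growth of $F$ by $P$. We denote by $P_0$ the function $P$ associated with $\varphi=0$.

\begin{thm}\label{tEll}
Let $\varphi$ be a K\"ahler potential with $\|F\|_0\le L$. The following hold with $C=C(L,\omega_0)$.
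\begin{enumerate}
\item $\osc\varphi\le C\|F\|_0$.
\item If $u$ is smooth and $|\Delta u|\le a+b(\tau-n)$ for constants $a,b\ge0$, then $\osc u\le C(a+b\|F\|_0)$.
\item If $\|F\|_0\le1$, then $\osc(P-P_0)\le C\|F\|_0^{1/2}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{tGrowth}
Let $\varphi$ be a smooth solution of \eqref{PCF} on $[0,T]$ with $\|P\|_0\le N(1+\osc\varphi)$ at each time. Then $X=\|F\|_0+\osc\varphi$ satisfies
\[
X(t)\le Ce^{Ct}\big(X(0)+t\big),\qquad C=C(N,\omega_0).
\]
\end{thm}

We begin with a mean value inequality. It is a simple case of the Green's function estimates of Guo--Phong--Sturm \cite{GPS1}. Like them, we use an auxiliary Monge--Amp\`ere equation, a method that comes from \cite{CC}.

\begin{lem}\label{lMedian}
Let $\|F\|_0\le L$ and $\Delta u\ge-a$, with $a\ge0$. If the set $\{u\le m\}$ carries at least half of the measure $\omega_0^n$, then $u\le m+C(L,\omega_0)\,a$.
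\end{lem}

\begin{proof}
Put $c=e^{-L}/4$, so that $\{u\le m\}$ carries at least the fraction $2c$ of the measure $\omega^n$. Given $\eps>0$, choose a smooth $\eta:M\to[c,1]$ equal to $c$ on $\{u\le m\}$ and to $1$ on $\{u\ge m+\eps\}$. Its $\omega^n$-average $\bar\eta$ lies in $[c,1-c]$. By Theorem \ref{tYau} we can solve $\omega_\psi^n=(\eta/\bar\eta)\,\omega^n$, and $\osc(\psi-\varphi)\le C$. On $\{u\ge m+\eps\}$, \eqref{concave} gives
\[
\Delta(\psi-\varphi)=\tr_\omega\omega_\psi-n\ge-\log\bar\eta\ge c.
\]
Thus $u+c^{-1}(a+\eps)(\psi-\varphi)$ has positive Laplacian on this set, and attains its maximum outside it. Hence $u\le m+\eps+C(a+\eps)$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tEll}]
Medians are taken with respect to $\omega_0^n$.

(1) By \eqref{concave}, $\Delta_{\omega_0}\varphi\ge F$ and $\Delta(-\varphi)\ge-F$. Let $m$ be a median of $\varphi$. Apply Lemma \ref{lMedian} to $\varphi$ with the metric $\omega_0$, and to $-\varphi$ with the metric $\omega$. This gives $|\varphi-m|\le C\|F\|_0$. (The two metrics are used in the same way in \cite[Lemma 3.1]{LWZ}.)

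(2) Normalize $\min\varphi=0$ and let $m$ be a median of $u$. Each of the functions $\pm(u-m)-b\varphi$ has Laplacian at least $-a$ and is nonpositive on a set of at least half the volume. So $|u-m|\le Ca+b\osc\varphi$, and (1) applies.

(3) The form $\theta_0=\Ric(\omega_0)+\ddb P_0$ satisfies $\tr_{\omega_0}\theta_0=\uR$. For $0<s\le s_0(\omega_0)$ the forms $\omega_0\pm s\theta_0$ are positive, and \eqref{concave} and Taylor's formula give
\[
\tau\pm s\tr_\omega\theta_0-n\ \ge\ \log\frac{(\omega_0\pm s\theta_0)^n}{\omega_0^n}-F\ \ge\ \pm s\uR-Cs^2-F.
\]
Since $\Delta(P-P_0)=\uR-\tr_\omega\theta_0$, it follows that
\[
|\Delta(P-P_0)|\le Cs+s^{-1}\|F\|_0+s^{-1}(\tau-n).
\]
By (2), $\osc(P-P_0)\le C(s+s^{-1}\|F\|_0)$. Take $s=s_0\|F\|_0^{1/2}$, or let $s\to0$ if $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tGrowth}]
Choose $B$ with $\pm\Ric(\omega_0)\le B\omega_0$. By \eqref{basic},
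\[
\Box(\pm F-B\varphi)\le|\uR|+Bn+B\|\dot\varphi\|_0.
\]
Put $S(t)=\int_0^t\|\dot\varphi\|_0$, so that $|\varphi(t)-\varphi(0)|\le S(t)$. The maximum principle gives
\[
\|F(t)\|_0\le\|F(0)\|_0+B\osc\varphi(0)+Ct+2BS(t).
\]
Also $\osc\varphi(t)\le\osc\varphi(0)+2S(t)$ and $\|\dot\varphi\|_0\le(1+N)(1+X)$. Therefore $X(t)\le C(X(0)+t)+C\int_0^tX$, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Higher order estimates}

The goal of this section is the following criterion, which serves for all three main results.

\begin{thm}\label{tSmooth}
For each $L\ge1$ there is $\delta=\delta(L,\omega_0)\in(0,1]$ with the following property. Let $\varphi$ be a smooth solution of \eqref{PCF} on $[0,T)$, with $T\le L$. Let $h\in C^\infty(M)$ and $\lambda\in\mathbb R$ satisfy $\|h\|_{C^2(\omega_0)}+|\lambda|\le L$. Suppose that at each time
\[
\|F\|_0\le L\qquad\text{and}\qquad\osc v\le\delta,\quad\text{where }v=P-h-\lambda\varphi.
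\]
Then for each $\eps>0$, every derivative of $\varphi$ of positive order is bounded on $M\times[\eps,T)$ in terms of its order, $\eps$, $L$ and $\omega_0$. The metrics $\omega$ are uniformly equivalent to $\omega_0$ there, and the flow extends beyond $T$.
\end{thm}

In this section, $C$ and $c$ are positive constants depending only on $L$ and $\omega_0$. By Theorem \ref{tEll}, $\osc\varphi\le C$. Hence $|P|\le C$ and $|\dot\varphi|\le C$. After subtracting a constant from $\varphi$, we may assume
\[
-C\le\varphi\le-1\quad\text{on }M\times[0,T).
\]
We have $\omega_0\le\tau\omega$, and $\tau\ge ne^{-L/n}$ by the arithmetic-geometric mean inequality. Since $\theta-\ddb v=\Ric(\omega_0)+\ddb h+\lambda(\omega-\omega_0)$, \eqref{basic} gives
\begin{equation}\label{Otau}
|\Box F|+|\Delta\varphi|+|\Delta v|+|\theta-\ddb v|\le C\tau.
\end{equation}
The theorem will follow from one integral estimate.

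\begin{lem}[Estimate of $|\partial F|^2+\tau$]\label{lMain}
Let $p=n^2+3+8L^2$. If $\delta$ is small enough, depending only on $L$ and $\omega_0$, then
\[
\int_M\big(|\partial F|^2+\tau\big)^p\omega^n\le Ct^{-p}\qquad\text{for }0<t<T.
\]
\end{lem}

\begin{proof}
Let $\kappa=1/(16L^2)$. A constant $A\ge1$ will be chosen in Step 3, and until then $C$ does not depend on it. Put
\begin{gather*}
G=|\partial F|^2,\qquad H^2=|\nabla\nabla F|^2+|\nabla\bar\nabla F|^2,\qquad y=e^{-A\varphi}\tau,\\
W=G+y,\qquad z=\log W+\kappa F^2,\qquad d\nu=e^{pz}\omega^n.
\end{gather*}
Thus $W$ is the trace of the positive form $\beta=\sqrt{-1}\partial F\wedge\bar\partial F+e^{-A\varphi}\omega_0$. Since $\varphi\le-1$, we have $A\tau\le y\le W$.

\smallskip
\emph{Step 1: pointwise inequalities.} The Ricci terms in \eqref{bochner} and \eqref{chernlu} cancel against those coming from $\partial_t\omega=-\Ric(\omega)+\theta$. Using also $\Box y\le y\,\Box\log y$ and $\Box\varphi\ge\tau-C$, we get
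\begin{align*}
\Box G&=-H^2-\langle\theta,\sqrt{-1}\partial F\wedge\bar\partial F\rangle+2\re\langle\partial\Box F,\partial F\rangle,\\
\Box y&\le(C\tau-A\tau+CA)\,y-\langle\theta,e^{-A\varphi}\omega_0\rangle.
\end{align*}
Adding these and using \eqref{Otau},
\begin{equation}\label{boxW}
\Box W\le-H^2-A\tau y+C(\tau+A)W+2\re\langle\partial\Box F,\partial F\rangle-\langle\ddb v,\beta\rangle.
\end{equation}
From $\partial\log W=\partial z-2\kappa F\partial F$ and the choice of $\kappa$,
\begin{equation}\label{dlogW}
|\partial\log W|^2\le2|\partial z|^2+\frac\kappa2G.
\end{equation}
Therefore
\begin{equation}\label{boxz}
\begin{split}
\Box z&=\frac{\Box W}W+|\partial\log W|^2+2\kappa F\,\Box F-2\kappa G\\
&\le\frac{\Box W}W+2|\partial z|^2-\frac{3\kappa}2G+C\tau.
\end{split}
\end{equation}

\smallskip
\emph{Step 2: integration.} Let $Y(t)=\int_Md\nu$. Since $\partial_t\omega^n=(\Delta F+\Box F)\,\omega^n$, integration by parts gives
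\[
\frac{Y'}p=\int_M\Big(\Box z-p|\partial z|^2-\re\langle\partial z,\partial F\rangle+\frac1p\Box F\Big)d\nu.
\]
We have $|\langle\partial z,\partial F\rangle|\le8L^2|\partial z|^2+\frac\kappa2G$. By \eqref{boxW}, \eqref{boxz} and the choice of $p$,
\[
\frac{Y'}p\le\int_M\Big(-|\partial z|^2-\frac{H^2}W-\kappa G-\frac{A\tau y}W+C\tau+CA\Big)d\nu+E_1+E_2,
\]
where
\[
E_1=2\int_M\re\langle\partial\Box F,\partial F\rangle\frac{d\nu}W,\qquad E_2=-\int_M\langle\ddb v,\beta\rangle\frac{d\nu}W.
\]
Since $A\tau\le W$, we have $A\tau=A\tau(G+y)/W\le G+A\tau y/W$. So the four negative terms add up to at most $-\frac\kappa2D$, where
\[
D=|\partial z|^2+\frac{H^2}W+G+A\tau.
\]
As $\tau\le D/A$, we obtain
\begin{equation}\label{Ydot}
\frac{Y'}p\le\Big(-\frac\kappa2+\frac CA\Big)\int_MD\,d\nu+CAY+E_1+E_2.
\end{equation}
In both error terms the measure is $\rho\,\omega^n$ with $\rho=e^{pz}/W$. By \eqref{dlogW},
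\[
|\partial\log W|+|\partial\log\rho|\le C\sqrt D.
\]

\smallskip
\emph{Step 3: the term $E_1$ and the choice of $A$.} Integrate by parts and use $|\Box F|\le C\tau$ and $|\Delta F|\le\sqrt n\,H$:
\[
E_1=-2\int_M\Box F\,\big(\Delta F+\re\langle\partial\log\rho,\partial F\rangle\big)\frac{d\nu}W\le C\int_M\frac\tau{\sqrt W}\sqrt D\,d\nu.
\]
Both $W$ and $D$ are at least $A\tau$, so $\tau/\sqrt W\le\sqrt D/A$. Hence $E_1\le\frac CA\int_MD\,d\nu$. We now fix $A=A(L,\omega_0)$ so large that \eqref{Ydot} becomes
\begin{equation}\label{Ydot2}
\frac{Y'}p\le-\frac\kappa4\int_MD\,d\nu+CY+E_2.
\end{equation}

\smallskip
\emph{Step 4: the term $E_2$ and the choice of $\delta$.} Write $(\dv\beta)_i=g^{k\bar l}\nabla_k\beta_{i\bar l}$, where $g$ is the metric of $\omega$. Since $\omega_0$ is closed, $\dv\omega_0=\partial\tau$. Moreover $e^{-A\varphi}\partial\tau=\partial W-\partial G+Ay\,\partial\varphi$, and both $\partial G$ and $\dv(\sqrt{-1}\partial F\wedge\bar\partial F)$ have norm at most $CH\sqrt G$. Thus
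\[
|\dv\beta|\le|\partial W|+CH\sqrt G+2Ay|\partial\varphi|\le CW\big(\sqrt D+|\partial\varphi|\big).
\]
Integrating by parts and using $0\le\beta\le W\omega$, we get
\begin{equation}\label{E2}
|E_2|\le\int_M|\partial v|\Big(|\partial\log\rho|+\frac{|\dv\beta|}W\Big)d\nu\le C\int_M|\partial v|\big(\sqrt D+|\partial\varphi|\big)d\nu.
\end{equation}
Let $u$ be either $v-\min v$ or $\varphi-\min\varphi$. By \eqref{Otau},
\begin{align*}
\int_M|\partial u|^2d\nu&=-\int_Mu\,\big(\Delta u+p\re\langle\partial u,\partial z\rangle\big)d\nu\\
&\le\int_M\Big(C\tau\osc u+\frac12|\partial u|^2+\frac{p^2}2(\osc u)^2|\partial z|^2\Big)d\nu.
\end{align*}
Since $\osc v\le\delta\le1$ and $\osc\varphi\le C$, this yields
\[
\int_M|\partial v|^2d\nu\le C\delta\int_MD\,d\nu,\qquad\int_M|\partial\varphi|^2d\nu\le C\int_MD\,d\nu.
\]
By \eqref{E2} and Cauchy--Schwarz, $|E_2|\le C\sqrt\delta\int_MD\,d\nu$. We fix $\delta$ so that $C\sqrt\delta\le\kappa/8$.

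\smallskip
\emph{Step 5: conclusion.} We have $D\ge G+\tau\ge ce^z$. So \eqref{Ydot2} and H\"older's inequality give $Y'\le-cY^{1+1/p}+CY$. Then $(Y^{-1/p})'\ge c-CY^{-1/p}$, and hence $Y^{-1/p}\ge cte^{-Ct}$ whatever the value of $Y(0)$. Since $G+\tau\le e^z$ and $t\le L$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSmooth}]
Since $\tr_{\omega_0}\omega\le e^F\tau^{n-1}$, we have
\[
|\partial F|^2_{\omega_0}\le|\partial F|^2\tr_{\omega_0}\omega\le C\big(|\partial F|^2+\tau\big)^n.
\]
By Lemma \ref{lMain}, $F$ is bounded in $W^{1,q}(\omega_0)$ for $t\ge\eps$, with $q=2p/n>2n$. Theorem \ref{tCH} then bounds $\varphi$ in $C^{2,\alpha}(M)$. As $F$ is bounded, $\omega$ is uniformly equivalent to $\omega_0$ for $t\ge\eps$.

The rest is the usual bootstrap. Suppose that $\varphi$ is bounded in $C^{k+2,\alpha}(M)$ for $t\ge\eps$. Since $|\dot\varphi|\le C$, interpolation shows that the space derivatives of $\omega$ of order at most $k$ are uniformly H\"older in space and time. The interior Schauder estimates for $\Box F=\uR-\tr_\omega\Ric(\omega_0)$ bound $F$ in $C^{k+2,\alpha'}(M)$ for $t\ge2\eps$, with some $\alpha'\in(0,\alpha]$. The elliptic Schauder estimates for the derivatives of $\omega_\varphi^n=e^F\omega_0^n$ then bound $\varphi$ in $C^{k+4,\alpha'}(M)$. Since $\eps$ is arbitrary, induction bounds all space derivatives. Those of $P$ follow from its equation, and time derivatives follow by differentiating \eqref{PCF}.

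In particular, $\varphi(t)$ converges smoothly to a K\"ahler potential as $t\to T$. Theorem \ref{tCZ}(1) continues the flow from there.
\end{proof}

\section{When the volume form is close to that of the background metric}

We first prove the improvement of regularity for an arbitrary $\omega_0$, and then specialize to a cscK metric.

\begin{proof}[Proof of Proposition \ref{pReg}]
Suppose first that $\varphi_0$ is smooth. Let $\delta$ be given by Theorem \ref{tSmooth} for $L=1+\|P_0\|_{C^2}$. By Theorem \ref{tEll}(3) there is $\sigma\in(0,1]$ such that $\|F\|_0\le\sigma$ implies $\osc(P-P_0)\le\delta$, and hence $\|P\|_0\le C$. As long as $\|F\|_0\le\sigma$, Theorems \ref{tGrowth} and \ref{tEll}(1) give
\[
\|F(t)\|_0\le Ce^{Ct}(\eps_0+t).
\]
Choose $\eps_0<\sigma$ and $T_0\le1$ so that the right side is at most $\sigma/2$ for $t\le T_0$. By continuity, $\|F\|_0\le\sigma$ on $[0,T_0]\cap[0,T_{\max})$. Theorem \ref{tSmooth}, with $h=P_0$ and $\lambda=0$, shows that $T_{\max}>T_0$ and gives the derivative bounds. We also have $|\dot\varphi|\le C$ on $[0,T_0]$.

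For general $\varphi_0$, smooth the density $\omega_{\varphi_0}^n/\omega_0^n$ by the heat semigroup of $\omega_0$. This preserves its integral and its two bounds, and the smoothed densities converge to it in $L^2$. Theorem \ref{tYau} gives K\"ahler potentials with these densities. After adding constants they converge uniformly to $\varphi_0$, by stability and uniqueness for the Monge--Amp\`ere equation \cite{Kol,Blocki}. Their flows obey the estimates just proved. So a subsequence converges to a smooth solution on $M\times(0,T_0]$ with the same estimates and with $|\varphi(t)-\varphi_0|\le Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCscK}]
For small $\eps_1$ we have $\|F(0)\|_0\le2\eps_1\le\eps_0$. So the flow exists on $[0,T_0]$, and the derivatives of $\varphi(T_0)$ are bounded independently of $\eps_1$. We show that $\varphi(T_0)$ is close to a constant.

Since $\omega_0$ is cscK, $n\Ric(\omega_0)\wedge\omega_0^{n-1}=\uR\,\omega_0^n$. Hence
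\[
J_{\Ric(\omega_0)}=\int_0^1\!\!\int_M\varphi\,\Big(n\Ric(\omega_0)\wedge(\omega_{s\varphi}^{n-1}-\omega_0^{n-1})-\uR\,(\omega_{s\varphi}^n-\omega_0^n)\Big)ds.
\]
Factor $s\ddb\varphi$ out of each difference and integrate by parts. Since $\pm\Ric(\omega_0)\le C\omega_0$ and $0<\omega_{s\varphi}\le\omega_0+\omega$, we find $|J_{\Ric(\omega_0)}|\le CI$. So for a large constant $\Lambda=\Lambda(\omega_0)$, the functional $\mathcal E=K+\Lambda J_{\omega_0}$ satisfies
\[
I\le\mathcal E\le C\big(\|F\|_0+I\big)\le C\big(\|F\|_0+\osc\varphi\big).
\]
In particular $\mathcal E(0)\le C\eps_1$, by Theorem \ref{tEll}(1). By \eqref{Kdot},
\[
\frac{d\mathcal E}{dt}=\int_M\big(-|\partial\dot\varphi|^2+\Lambda\re\langle\partial\dot\varphi,\partial\varphi\rangle\big)\omega^n\le\frac{\Lambda^2}4\int_M|\partial\varphi|^2\omega^n\le CI\le C\mathcal E.
\]
It follows that
\[
\int_M|\partial\varphi(T_0)|_{\omega_0}^2\,\omega_0^n\le nI(\varphi(T_0))\le n\mathcal E(T_0)\le C\eps_1.
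\]
By the Poincar\'e inequality and interpolation with the derivative bounds, $\varphi(T_0)$ minus its average is as small as we wish in $C^3$ once $\eps_1$ is small. Theorem \ref{tCZ}(2), applied from time $T_0$, completes the proof.
\end{proof}

The estimate at time $T_0$ passes to limits, so the conclusion also holds for the flows constructed above from nonsmooth initial data.

\section{When the class is close to a K\"ahler--Einstein class}

In this section $\Ric(\oke)=\lambda\oke$ and $\mathrm{Aut}^0(M)$ is trivial. We use the following known result.

\begin{thm}\label{tKRF}
The normalized K\"ahler--Ricci flow $\partial_t\omega=-\Ric(\omega)+\lambda\omega$ from any K\"ahler metric in $[\oke]$ converges smoothly to $\oke$ as $t\to\infty$.
\end{thm}

For $\lambda\le0$ this is due to Cao \cite{Cao}. For $\lambda>0$, convergence to a K\"ahler--Einstein metric is due to Perelman and Tian--Zhu \cite{TZhu} (see also \cite[Theorem 1]{GPS2}), and the limit is $\oke$ by Bando--Mabuchi \cite{BM}.

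We may assume $\Gamma\ge2$. Call a K\"ahler metric $\omega$, in any class, \emph{admissible} if $\Gamma^{-1}\le\omega^n/\oke^n\le\Gamma$. Theorem \ref{tKE} reduces to the following compactness statement.

\begin{lem}\label{lLimit}
Let $\omega_j(t)$ be pseudo Calabi flows with admissible initial metrics and with $[\omega_j]\to[\oke]$. Then their maximal existence times tend to infinity. A subsequence converges, smoothly on compact subsets of $M\times(0,\infty)$, to a normalized K\"ahler--Ricci flow in $[\oke]$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{tKE}, assuming Lemma \ref{lLimit}]
Let $\mathcal B$ be a closed $C^4$ ball around $\oke$ in the space of closed real $(1,1)$-forms. Take it so small that its elements are admissible and at least $\oke/2$.

There is a neighborhood $\mathcal U$ of $[\oke]$ such that every flow with admissible initial metric and class in $\mathcal U$ stays in $\mathcal B$ during some time interval of length one. Otherwise we could apply Lemma \ref{lLimit} to a sequence of flows without this property. By Theorem \ref{tKRF}, the limit flow lies in the interior of $\mathcal B$ on some interval $[t_*,t_*+1]$ with $t_*>0$. Then so do the flows far out in the subsequence, a contradiction.

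Now fix a flow with admissible initial metric and class in $\mathcal U$. At the end of the unit interval just found, the metric is again admissible and its class is unchanged. Repeating the argument, we see that the flow exists for all time and lies in $\mathcal B$ during infinitely many nonoverlapping unit intervals.

The $K$-energy of this class is bounded on the metrics in $\mathcal B$, and it decreases along the flow. By \eqref{Kdot}, $\int_0^\infty\!\int_M|\partial\dot\varphi|^2\omega^n\,dt<\infty$. So there are times $t_k\to\infty$ at which $\omega(t_k)\in\mathcal B$ and $\int_M|\partial\dot\varphi|^2\omega^n\to0$. A subsequence of $\omega(t_k)$ converges in $C^{3,\alpha}$ to a K\"ahler metric $\omega_\infty$ in the same class. Since $\uR-R(\omega(t_k))=\Delta\dot\varphi(t_k)$ tends weakly to zero, $\omega_\infty$ is cscK, and it is smooth by elliptic regularity. The normalized potentials of $\omega(t_k)$ relative to $\omega_\infty$ tend to zero in $C^{2,\alpha}$. Theorem \ref{tCZ}(2), with background metric $\omega_\infty$, now gives exponential convergence.
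\end{proof}

\begin{proof}[Proof of Lemma \ref{lLimit}]
As background metric in $[\omega_j]$ we take its $\oke$-harmonic representative $\hat\omega_j$. Then $\hat\omega_j\to\oke$ smoothly, so for large $j$ these forms are K\"ahler and the constants of Sections 3 and 4 do not depend on $j$. The forms $\chi_j=\Ric(\hat\omega_j)-\lambda\hat\omega_j$ tend smoothly to zero, and the average scalar curvatures $\uR_j$ tend to $\lambda n$. Along the $j$-th flow put $v=P-\lambda\varphi$. By \eqref{basic},
\begin{gather}
\Delta v=\uR_j-\lambda n-\tr_\omega\chi_j,\notag\\
\partial_t\omega=-\Ric(\omega)+\lambda\omega+\chi_j+\ddb v.\label{almostKRF}
\end{gather}
Thus $|\Delta v|\le b_j(1+\tau)$ with $b_j\to0$. By Theorem \ref{tEll}(2), for every $L$,
\begin{equation}\label{vsmall}
\|F\|_0\le L\quad\Longrightarrow\quad\osc v\le C(L)\,b_j.
\end{equation}

Fix $T>0$. At $t=0$, $\|F\|_0+\osc\varphi$ is bounded in terms of $\Gamma$, so $\osc v<1$ there for large $j$. As long as $\osc v\le1$ we have $\|P\|_0\le1+|\lambda|\osc\varphi$. Theorem \ref{tGrowth} then gives $\|F\|_0\le L$ for $t\le T$, where $L\ge1+T+|\lambda|$ does not depend on $j$. For large $j$, \eqref{vsmall} improves $\osc v\le1$ to $\osc v\le\delta/2$, with $\delta$ the constant of Theorem \ref{tSmooth} for this $L$. By continuity, both bounds hold on $[0,T]\cap[0,T_{\max})$.

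Theorem \ref{tSmooth}, with $h=0$, now shows that $T_{\max}>T$ for large $j$ and gives uniform estimates on $[\eps,T]$. Since $T$ and $\eps$ are arbitrary, a diagonal subsequence converges smoothly on compact subsets of $M\times(0,\infty)$ to a family of K\"ahler metrics in $[\oke]$. By \eqref{vsmall}, the last two terms of \eqref{almostKRF} tend to zero as distributions. So the limit solves the normalized K\"ahler--Ricci flow.
\end{proof}

\end{document}
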